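\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{A short proof that few queries suffice to find a Hamilton cycle in a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}

\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Rot}{\mathrm{Rotate}}

\begin{document}
\maketitle

\begin{abstract}
Ferber, Krivelevich, Sudakov and Vieira proved that for $p\ge \frac{\ln n+\ln\ln n+\omega(1)}{n}$, adaptive adjacency queries can with high probability locate a Hamilton cycle in $\mathcal G(n,p)$ while uncovering only $(1+o(1))n$ edges. We give a short, self-contained proof of this theorem, with the sharper bound $n+O(\ln^2(np)/p)$.
\end{abstract}

\section{Introduction}

In the \emph{binomial random graph} $G\sim\mathcal G(n,p)$, the vertex set is $[n]$ and the $\binom n2$ possible edges are present independently, each with probability $p$; see \cite{JLR} for background. An event holds \emph{with high probability} (whp) if its probability is $1-o(1)$ as $n\to\infty$.

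Once we know that $G$ whp contains a certain structure, we may ask how much of $G$ has to be inspected in order to find it. Ferber, Krivelevich, Sudakov and Vieira \cite{FKSV} formalised this question as follows. The graph $G$ is hidden. An \emph{adaptive algorithm}, which may be randomised, repeatedly picks a pair of vertices and is told whether this pair is an edge. Its task is to exhibit the structure among the positive answers, and its cost is the number of such answers. For a Hamilton cycle the cost is of course at least $n$.

The existence of Hamilton cycles in $\mathcal G(n,p)$ is a classical subject. Following P\'osa \cite{Posa} and Korshunov \cite{Kor}, it was shown by Koml\'os and Szemer\'edi \cite{KSz} and by Bollob\'as \cite{Bol} that $G$ is whp Hamiltonian precisely when $np-\ln n-\ln\ln n\to\infty$. The main theorem of \cite{FKSV} says that in this entire range a Hamilton cycle can whp be found at cost $(1+o(1))n$. Our purpose is to give a simple proof of that theorem, in the following quantitative form.

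\begin{theor}\label{thm:main}
Suppose that $p=p(n)\ge\frac{\ln n+\ln\ln n+\omega(1)}{n}$. There is an adaptive algorithm which whp finds a Hamilton cycle in $G\sim\mathcal G(n,p)$ and receives at most
\[
n+O\left(\frac{\ln^2(np)}{p}\right)=(1+o(1))n
\]
positive answers.
\end{theor}

The error term is always $O(n(\ln\ln n)^2/\ln n)$, whereas the analysis in \cite{FKSV} gives $O(n/(\ln n)^{0.05})$.

The proof in \cite{FKSV} has five phases. It builds a long cycle, sorts the remaining vertices into three classes, and absorbs each class by a separate procedure. Later, Anastos \cite{An1} obtained a deterministic algorithm which whp makes at most $n/p+o(n/(p\ln\ln n))$ queries and runs in optimal time $O(n/p)$; this also implies the theorem of \cite{FKSV}. (We rely on \cite{An2} for the statement of this result, and we aim at neither determinism nor optimal running time.) In a related online model of Frieze, Krivelevich and Michaeli \cite{FKM}, Anastos \cite{An3} gave a short five-phase construction of a Hamilton cycle from $(1+o(1))n$ edges. It loses a factor $1+o(1)$ in the density, and it uses a Hamiltonicity theorem for the strong $4$-core as a black box.

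Our algorithm consists of a greedy pass followed by one loop of P\'osa rotations. It has no absorption step, and the only result we quote is Chernoff's bound. The reason it is cheap is the following observation, which we have not seen elsewhere. Let every endpoint of a path rotate only through its \emph{first few neighbours}, taken in an order common to all vertices. Then all pivots lie in a single set of size $o(n)$, so all but $o(n)$ edges of the greedy solution are never broken. Hence only $o(n)$ vertices ever become endpoints, and these are the only vertices whose first few neighbours have to be found.

The other ingredients are known. Joining disjoint paths by artificial edges, and then removing these edges through rotations and reserved random edges, is done for instance by Anastos and Frieze \cite{AF} and in \cite{An2}. Confining the final Hamiltonicity argument to $o(n)$ vertices is also the plan in \cite{FKSV,An3}, where that set is constructed explicitly. Keeping few edges at each vertex and proving that they expand is standard, see \cite{Kri,FKM}. Viewing the answers to adaptive queries as a sequence of independent bits is a device we take from Krivelevich and Sudakov \cite{KS}.

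\section{Notation}

We write $V=[n]$, and $K_n$ for the complete graph on $V$. Throughout, $n$ is large, $p$ is as in Theorem~\ref{thm:main}, and
\[
t:=\lceil\ln(np)\rceil,\qquad d:=12t,\qquad k:=\left\lfloor\frac{t}{24p}\right\rfloor .
\]
All three parameters tend to infinity, $t^2=o(np)$, and $k=\Theta(d/p)$. A vertex $v$ is \emph{small} if $\deg_G(v)<d$.

We will assign to each vertex $v$ a \emph{list} $\Gamma(v)\subseteq V\setminus\{v\}$. For $X\subseteq V$ we then put $\Gamma(X):=\bigcup_{v\in X}\Gamma(v)$ and $\Gamma[X]:=X\cup\Gamma(X)$, and we abbreviate $\Gamma[\{v\}]$ to $\Gamma[v]$.

\section{Auxiliary results}

The material in this section is standard (compare \cite{Kri}). We prove the statements about graphs in the form in which we need them.

\subsection{Probabilistic tools}

Besides Markov's inequality, we use one case of Chernoff's bound (see \cite[Theorem 2.1]{JLR}).

\begin{lemma}\label{lem:chernoff}
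If $Y$ is a binomial random variable with mean $\mu$, then $\Pr[Y\le\mu/2]\le e^{-\mu/8}$.
\end{lemma}

\subsection{Properties of random graphs}

\begin{lemma}\label{lem:gnp}
Whp $G\sim\mathcal G(n,p)$ has the following properties.
\begin{enumerate}[(P1)]
\item Every vertex has degree at least $2$.
\item No two small vertices are within distance $4$ of each other.
\item Every nonempty set $Z$ of at most $6k$ vertices spans fewer than $t|Z|$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
The expected number of vertices of degree at most $1$ is at most $n(1+np)e^{2-np}$. This decreases in $p$ and is $o(1)$ when $np=\ln n+\ln\ln n+\omega(1)$, which gives (P1).

For (P2), fix a path in $K_n$ with $\ell\le4$ edges. A given end of it has fewer than $d$ neighbours outside the path with probability at most
\[
\sum_{i<d}(np)^i(1-p)^{n-5-i}\le d(np)^de^{5+d-np}=e^{-np+O(t^2)} .
\]
These events for the two ends, and the event that the path lies in $G$, are independent. So the expected number of paths violating (P2) is at most
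\[
\sum_{\ell=1}^4n^{\ell+1}p^\ell e^{-2np+O(t^2)}=ne^{-(2-o(1))np}=o(1).
\]

For (P3), let $1\le z\le6k\le t/(4p)$, so that $\frac{ezp}{2t}\le\frac e8<\frac1e$. The probability that some $z$ vertices span at least $tz$ edges is at most
\[
\binom nz\binom{\binom z2}{tz}p^{tz}
\le\left[\frac{en}{z}\left(\frac{ezp}{2t}\right)^t\right]^z
\le\left[\frac{e^2np}{2t}\,e^{1-t}\right]^z
\le\left(\frac{e^3}{2t}\right)^z .
\]
The sum of these bounds over $z\ge1$ is $o(1)$.
\end{proof}

\subsection{Properties of graphs}

The first lemma says that $d$ neighbours per vertex are enough for expansion, however they are chosen.

\begin{lemma}\label{lem:expand}
Let $G$ satisfy (P1)--(P3), and let each list $\Gamma(v)$ consist of $\min\{d,\deg_G(v)\}$ neighbours of $v$. Then $|\Gamma[X]|\ge3|X|$ whenever $|X|\le k$.
\end{lemma}

\begin{proof}
Let $A$ be the set of small vertices of $X$, and let $L=X\setminus A$. The set $\Gamma[L]$ spans at least $d|L|/2=6t|L|$ edges, so $|\Gamma[L]|\ge6|L|$ by (P3). The sets $\Gamma[a]$ with $a\in A$ have size at least $3$ by (P1). By (P2) they are pairwise disjoint, and each $\Gamma[v]$ with $v\in L$ meets at most one of them. Thus at least $|A|-|L|$ of them avoid $\Gamma[L]$, and
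\[
|\Gamma[X]|\ge6|L|+3(|A|-|L|)=3|X|.\qedhere
\]
\end{proof}

Next we describe P\'osa's rotations \cite{Posa}, storing only one path for each endpoint, as in \cite{An2}. Fix any lists $\Gamma(v)$, and let $P$ be a Hamilton path of $K_n$ with ends $x$ and $y$. The paths below are oriented away from $x$.

\medskip
\noindent{\bf Procedure $\Rot(P,x)$:} Start with $X=\{y\}$ and $P_y=P$. As long as there are $v\in X$ and $u\in\Gamma(v)$ such that the successor $w$ of $u$ on $P_v$ is not in $X$, add $w$ to $X$ and set
\[
P_w:=P_v-uw+uv .
\]
When no such $v$ and $u$ remain, return $X$ and the paths $(P_v)_{v\in X}$.
\medskip

Such a step is a \emph{rotation} with \emph{pivot} $u$. Each $P_v$ is a Hamilton path of $K_n$ from $x$ to $v$. Note that the procedure reads the list $\Gamma(v)$ only when $v\in X$.

\begin{lemma}\label{lem:posa}
The set $X$ returned by $\Rot(P,x)$ satisfies $|\Gamma[X]|<3|X|$.
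\end{lemma}

\begin{proof}
Since $y\in X$, at most $2|X|-1$ vertices are adjacent on $P$ to a member of $X$. It therefore suffices to show that every $u\in\Gamma(v)\setminus X$, where $v\in X$, is such a vertex.

Suppose first that some rotation deleted an edge of $P$ at $u$. A deleted edge always has an end in $X$, and this end is not $u$, so we are done. Otherwise $u$ has the same neighbours on $P_v$ as on $P$, because $u\notin\{y,v\}$. One of them is its successor on $P_v$, which lies in $X$ since the procedure has stopped.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We begin by arranging a two-round exposure. Define $q$ by $1-q=\sqrt{1-p}$, so that $p=2q(1-q)+q^2$ and $p/2\le q\le p$. Independently of $G$ and of each other, the pairs of vertices receive a label $\{1\}$, $\{2\}$ or $\{1,2\}$, with probabilities $q(1-q)/p$, $q(1-q)/p$ and $q^2/p$ respectively. Let $G_i$ consist of the edges of $G$ whose label contains $i$. Then $G=G_1\cup G_2$, and $G_1,G_2$ are independent copies of $\mathcal G(n,q)$.

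To \emph{test} whether a pair is in $G_i$, we query it if its label contains $i$, and otherwise conclude without a query that it is not. Every positive answer comes from a positive test, so it suffices to count positive tests. Outcomes are remembered, and a test that has already been made is looked up rather than repeated. From now on the algorithm uses nothing but the outcomes of tests, and all unspecified choices follow a fixed rule.

A pair is \emph{confirmed} once it has had a positive test. An unconfirmed edge of a Hamilton cycle of $K_n$ is called a \emph{gap}. Our goal is a Hamilton cycle without gaps.

\subsection{Outline of the algorithm}

\noindent{\bf Phase I:} We greedily build a Hamilton cycle $C_0$ of $K_n$ with few gaps.

\medskip
\noindent{\bf Phase II:} We repeatedly delete a gap, rotate the resulting path at both ends, and close it by an edge of $G_2$. The list of a vertex is determined only when a rotation needs it.

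\subsection{Phase I}

\noindent{\bf Algorithm:} Put $v_1=1$. For $i=1,\dots,n-1$, test in $G_1$ the pairs $v_iu$ with $u\notin\{v_1,\dots,v_i\}$, one at a time. At the first positive test, set $v_{i+1}=u$. If there is none, let $v_{i+1}$ be any vertex outside $\{v_1,\dots,v_i\}$. Finally, let $C_0$ be the cycle $v_1v_2\dots v_nv_1$.
\hfill{\bf (End of Algorithm)}
\medskip

Let $m$ be the number of gaps of $C_0$ at this moment; we call them the \emph{initial gaps}. The phase has exactly $n-m$ positive tests.

\begin{claim}\label{cl:gaps}
Whp $m\le d/p$.
\end{claim}

\begin{proof}
Every pair tested before step $i$ contains one of $v_1,\dots,v_{i-1}$, so the $n-i$ pairs available at step $i$ are untested. This step therefore creates a gap with probability $(1-q)^{n-i}$. Counting the gap $v_nv_1$ as well, we get $\mathbb E[m]\le1+\sum_{j\ge1}(1-q)^j=1/q\le2/p$. As $d\to\infty$, Markov's inequality completes the proof.
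\end{proof}

\subsection{Phase II}

For a vertex $v$, write down its $G_1$-neighbours in increasing order, followed by its other $G$-neighbours in increasing order. Let $\Gamma(v)$ consist of the first $\min\{d,\deg_G(v)\}$ vertices of this sequence.

The algorithm can learn $\Gamma(v)$ by \emph{scanning} $v$. It tests the pairs $vu$ in $G_1$ in increasing order of $u$, then tests the unsuccessful ones in $G_2$ in the same order, and stops as soon as it has seen $d$ neighbours or has run out of pairs. A scan has at most $d$ positive tests, and it involves $G_2$ only if $\deg_{G_1}(v)<d$.

\medskip
\noindent{\bf Algorithm:} Set $C=C_0$. While $C$ has a gap, perform the following \emph{round}, scanning a vertex when its list is read for the first time.
\begin{enumerate}
\item Delete a gap from $C$ to get a path $P$, and let $x$ be an end of $P$. Run $\Rot(P,x)$, obtaining a set $X$ and paths $P_v$ for $v\in X$.
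\item For each $v\in X$ run $\Rot(P_v,v)$, obtaining a set $X_v$ and, for each $w\in X_v$, a Hamilton path $P_{v,w}$ from $v$ to $w$.
\item Test in $G_2$ the pairs $vw$ with $v\in X$ and $w\in X_v$, one at a time. As soon as one of them is found to be in $G_2$, set $C:=P_{v,w}+vw$ and end the round. If none is in $G_2$, stop and \emph{fail}.
\end{enumerate}
When $C$ has no gap, output $C$.
\hfill{\bf (End of Algorithm)}
\medskip

Let $S:=\Gamma(V)$ be the union of the lists of all vertices, scanned or not. This set appears only in the analysis; the algorithm does not need to know it. Two facts can be read off from the description.

\begin{enumerate}[(O1)]
\item Every edge inserted into a path or cycle in this phase is confirmed. Hence every gap of $C$ is an initial gap, and each completed round reduces the number of gaps. So there are at most $m$ rounds, and unless the algorithm fails it outputs a Hamilton cycle of confirmed edges.
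\item Every edge deleted from a path or cycle in this phase is an initial gap or contains a pivot, and all pivots lie in $S$.
\end{enumerate}

Put $r:=\lceil4d/p\rceil+1=o(n)$, and let $B$ be the set of vertices having fewer than $d$ neighbours in $[r]$ in the graph $G_1$.

\begin{claim}\label{cl:pivots}
Whp $|B|\le1/p$ and $|S|\le6d/p$.
\end{claim}

\begin{proof}
The number of $G_1$-neighbours of a given vertex in $[r]$ is binomial with mean at least $(r-1)q\ge2d$. By Lemma~\ref{lem:chernoff}, $\mathbb E|B|\le ne^{-d/4}\le n(np)^{-3}=o(1/p)$, so whp $|B|\le1/p$. Since $\Gamma(v)\subseteq[r]$ for every $v\notin B$, we then have $|S|\le r+d|B|\le6d/p$.
\end{proof}

The next claim is the heart of the proof.

\begin{claim}\label{cl:cost}
Whp the two phases together have at most $n+26d^2/p$ positive tests.
\end{claim}

\begin{proof}
At most $m+2|S|$ edges of $C_0$ are initial gaps or meet $S$. Let $W$ be the set of their ends. By Claims~\ref{cl:gaps} and~\ref{cl:pivots}, whp $|W|\le2(m+2|S|)\le26d/p$.

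By (O2), a vertex outside $W$ keeps both of its $C_0$-edges in every path and cycle of Phase II. It is therefore never an end of a path, and so it is never scanned. Thus the scans have at most $d|W|$ positive tests in total. Phase I has $n-m$ positive tests, and by (O1) Step 3 contributes at most $m$ over all rounds. The total is at most $n+d|W|$.
\end{proof}

\begin{claim}\label{cl:success}
Whp the algorithm does not fail.
\end{claim}

\begin{proof}
Let $\xi_1,\xi_2,\ldots\in\{0,1\}$ be the outcomes of the successive distinct tests in $G_2$, including those made in scans. After the algorithm stops, continue the sequence with independent Bernoulli$(q)$ variables. Given all earlier outcomes, a new test is positive with probability $q$, so the $\xi_i$ are independent Bernoulli$(q)$ variables. Put $N:=\binom k2$. Since $Nq=\Theta(d^2/p)$ and $d\to\infty$, Lemma~\ref{lem:chernoff} shows that whp
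\begin{equation}\label{eq:bits}
\xi_1+\dots+\xi_N>2d/p .
\end{equation}

We show that failure is impossible when \eqref{eq:bits}, (P1)--(P3) and the bounds of Claims~\ref{cl:gaps} and~\ref{cl:pivots} all hold. Suppose that some round fails. By Lemmas~\ref{lem:expand} and~\ref{lem:posa}, the set $X$ and all the sets $X_v$ of this round have more than $k$ elements. Step 3 thus runs through at least $k^2/2\ge N$ distinct pairs, so by its end at least $N$ distinct tests in $G_2$ have been made. By \eqref{eq:bits}, more than $2d/p$ of these were positive.

On the other hand, a positive test in $G_2$ either completes a round or belongs to the scan of a vertex of $B$. There are at most $m+d|B|\le2d/p$ such tests, a contradiction.
\end{proof}

By (O1) and Claims~\ref{cl:cost} and~\ref{cl:success}, whp the algorithm finds a Hamilton cycle of $G$ after at most $n+26d^2/p=n+O(\ln^2(np)/p)$ positive answers. Since $\ln^2(np)=o(np)$, this is $(1+o(1))n$, and Theorem~\ref{thm:main} is proved.\qed

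\section{Concluding remarks}

We did not assume that $\mathcal G(n,p)$ is Hamiltonian, so the argument also proves the classical sufficient condition of \cite{KSz,Bol}. Moreover, everything except (P1) needs only $np\ge\ln n$. In that larger range, the probability that $G$ has minimum degree at least $2$ and the algorithm nevertheless fails is $o(1)$.

Once the labels are drawn, the algorithm runs in polynomial time. There are at most $n$ rounds, each round calls $\Rot$ at most $n$ times, and each call performs fewer than $n$ rotations.

In the concluding section of \cite{FKSV} it is argued that $n+\Omega(p^{-1/2})$ positive answers are necessary. It would be interesting to know where between $p^{-1/2}$ and $\ln^2(np)/p$ the optimal excess over $n$ lies.

\begin{thebibliography}{99}

\bibitem{An1} M. Anastos, Fast algorithms for solving the Hamilton cycle problem with high probability, preprint, 2021.

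\bibitem{An2} M. Anastos, A fast algorithm on average for solving the Hamilton cycle problem, arXiv:2111.14771.

\bibitem{An3} M. Anastos, Constructing Hamilton cycles and perfect matchings efficiently, arXiv:2209.09860.

\bibitem{AF} M. Anastos and A. Frieze, Hamilton cycles in random graphs with minimum degree at least 3: an improved analysis, arXiv:1906.01433.

\bibitem{Bol} B. Bollob\'as, The evolution of sparse graphs, in: \emph{Graph Theory and Combinatorics}, Academic Press, 1984, 35--57.

\bibitem{FKSV} A. Ferber, M. Krivelevich, B. Sudakov and P. Vieira, Finding Hamilton cycles in random graphs with few queries, \emph{Random Structures \& Algorithms} 49 (2016), 635--668.

\bibitem{FKM} A. Frieze, M. Krivelevich and P. Michaeli, Fast construction on a restricted budget, arXiv:2207.07251.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

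\bibitem{KSz} J. Koml\'os and E. Szemer\'edi, Limit distribution for the existence of Hamiltonian cycles in a random graph, \emph{Discrete Mathematics} 43 (1983), 55--63.

\bibitem{Kor} A. D. Korshunov, Solution of a problem of Erd\H os and R\'enyi on Hamiltonian cycles in nonoriented graphs, \emph{Doklady Akademii Nauk SSSR} 228 (1976), 529--532.

\bibitem{Kri} M. Krivelevich, Long paths and Hamiltonicity in random graphs, arXiv:1507.00205.

\bibitem{KS} M. Krivelevich and B. Sudakov, The phase transition in random graphs: a simple proof, \emph{Random Structures \& Algorithms} 43 (2013), 131--138.

\bibitem{Posa} L. P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Mathematics} 14 (1976), 359--364.

\end{thebibliography}

\end{document}
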